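\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newenvironment{proof}{\noindent \emph{Proof. }}{\hfill $\square$\par\medskip}

\begin{document}

\begin{frontmatter}

\title{Distances on Rhombus Tilings, by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two rhombus tilings of a zonotope can be compared by counting the flips needed to go from one to the other (flip-distance), or the triples of ribbons on which they disagree (Hamming-distance).
Bodini, Fernique, Rao and R\'emila determined the zonotopes for which these numbers always agree.
For five edge directions, their proof relies on computer-generated case trees, one of which has over two million nodes.
We give a short proof of the whole classification which needs no computer.
It follows a chain of triangles, each built on a side of the previous one, and shows that such a chain cannot go on forever unless there are enough ribbons in each direction.
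\end{abstract}

\end{frontmatter}

\section{Introduction}

Rhombus tilings are a common model for quasicrystals and, when their edges take only three directions, for dimers.
In both settings a tiling evolves by {\em flips}, each of which exchanges the two ways of filling a hexagon with three rhombi.
Kenyon \cite{kenyon} showed that flips suffice to link any two tilings of a simply connected domain.
One would then like to know how many are needed.\\

With three directions, the answer can be read from height functions \cite{thurston}.
With an unbounded number of directions, Marc \cite{marc} recently showed that the problem is NP-hard.
An easily computed lower bound, the Hamming-distance, is available in all cases.
An example of Felsner and Weil \cite{FW1} shows that it need not be attained with six directions, while Bodini, Fernique and R\'emila \cite{BFR} proved that it is always attained with at most four.\\

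The classification was completed by Bodini, Fernique, Rao and R\'emila \cite{BFRR}.
With five directions, the bound is always attained in the decagons with sides $(a,b,c,d,1)$ or $(2,2,2,2,2)$, and in no other.
The two positive statements were obtained by a program, whose proof trees have respectively $7\,045$ and $2\,034\,287$ nodes.
We know of no earlier proof of either one by hand.\\

This paper proves the whole classification directly.
The main new step is Lemma~\ref{lem:step}: as long as no flip brings one tiling closer to the other, a certain kind of triangle, called a {\em full ladder}, always gives rise to another one.
Two steps of this process require every side of the decagon to have length at least $2$.
When all sides have length $2$, every step is forced and the process contradicts itself.\\

Several preliminary ideas come from \cite{BFR,BFRR} and are reproved here: the reduction to finding one useful flip, the shrinking of a triangle along parallel lines, and the four-line argument used in Lemma~\ref{lem:start}.
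Triangles with an uncrossed side and leftmost crossings are usual tools for sweeping arrangements (see, {\em e.g.}, \cite{FW2}).
We claim no novelty for the two counterexamples, which we only put in a form that is quick to verify.
Sections~\ref{sec:tilings} and~\ref{sec:distances} fix the vocabulary, and Section~\ref{sec:comparison} states and proves the theorem.

\section{Tilings and bundles of pseudolines}
\label{sec:tilings}

Given unit vectors $\vec v_1,\ldots,\vec v_n$ of the plane, no two of them collinear, and positive integers $a_1,\ldots,a_n$, we write $(a_1,\ldots,a_n)$ for the zonotope $\sum_i[0,a_i]\vec v_i$.
A {\em tiling} is an edge-to-edge tiling of this zonotope by translates of the rhombi $[0,1]\vec v_i+[0,1]\vec v_j$.\\

The edges parallel to $\vec v_i$ link tiles into $a_i$ ribbons \cite{debruijn}.
Draw a curve along each ribbon and extend it at both ends by rays perpendicular to $\vec v_i$.
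These curves are pseudolines, here simply called {\em lines}, and they form the $i$-th {\em bundle}.
The {\em direction} and the {\em slope} of a line are those of its rays.
Lines of the same bundle are disjoint and are said to be {\em parallel}; lines of different bundles cross exactly once; no point is on three lines.
We use the following standard dictionary \cite{elnitsky,FW2} (see also \cite[Section~3]{HS} for bundles of any size).
\begin{enumerate}
\item Tilings correspond bijectively to such arrangements of lines, up to isotopy.
Flips correspond to moving one side of a triangular cell across the opposite corner.
In particular, only the sizes and the cyclic order of the bundles matter.
\item Any direction other than those of the bundles can be taken as vertical, and the arrangement drawn as a {\em wiring diagram}.
Each line is then the graph of a continuous function and, of two crossing lines, the one with the smaller slope is the upper one to the left of the crossing.
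\end{enumerate}

We identify a tiling with its arrangement.
A line is named by its bundle and its rank in this bundle, so all the tilings of a zonotope have the same lines.
We shall constantly use that {\em parallel lines cross any given line in the same order in all tilings}.\\

Three pairwise crossing lines $p,q,s$ bound a {\em triangle} $(p,q,s)$.
A line {\em cuts} a triangle if it meets its interior; it then crosses exactly two sides.
A triangle cut by no line is a {\em face}.
Flips are thus performed exactly on faces.

\section{The two distances}
\label{sec:distances}

Three pairwise crossing lines of given directions can be arranged in two ways, both realized by straight lines.
This is the {\em sign} of their triangle.
Changing the sign reverses the order of the two crossings on each of the three lines.

\begin{definition}
Let $T$ and $T'$ be tilings of the same zonotope.
A triangle is {\em inverted} if its signs in $T$ and $T'$ differ.
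The {\em Hamming-distance} of $T$ and $T'$ counts the inverted triangles.
Their {\em flip-distance} is the length of a shortest sequence of flips leading from $T$ to $T'$.
\end{definition}

When $(p,q,s)$ is inverted, we also say that the crossing $p\cap q$ {\em jumps} $s$, since it lies on one side of $s$ in $T$ and on the other side in $T'$.
Equivalently, $p$ meets $q$ and $s$ in opposite orders in $T$ and $T'$.\\

The position of a tile is determined by the side of each other line on which it lies, so distinct tilings have an inverted triangle.
A flip changes the sign of one face and of no other triangle.
The flip-distance is therefore at least the Hamming-distance, with equality if and only if some sequence of flips from $T$ to $T'$ uses no triangle twice.

\begin{definition}
A pair $(T,T')$ is {\em blocked} if $T\neq T'$ and no face of $T$ is inverted.
It is {\em minimal} if, moreover, it is no longer blocked once any one line is erased from both tilings.
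\end{definition}

\section{Comparing the distances}
\label{sec:comparison}

\subsection{Main result}

\begin{theorem}[\cite{BFRR}]\label{th:main}
The flip- and Hamming-distances agree on all pairs of tilings of $(a_1,\ldots,a_n)$ exactly in the following cases:
\begin{itemize}
\item $n\leq 4$;
\item $n=5$ and some $a_i$ is equal to $1$;
\item $n=5$ and every $a_i$ is equal to $2$.
\end{itemize}
\end{theorem}

The next subsections treat an increasing number of bundles.
They all rest on the following reduction.

\begin{lemma}\label{lem:blocked}
The two distances agree on a zonotope if and only if it has no blocked pair.
In that case they also agree on each zonotope obtained by decreasing some of the $a_i$, possibly to zero.
\end{lemma}

\begin{proof}
If no pair is blocked, one can flip inverted faces until $T'$ is reached, and each flip lowers the Hamming-distance by one.
If $(T,T')$ is blocked, each flip of $T$ raises the Hamming-distance, so the two distances differ.

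For the second claim, take two tilings of the smaller zonotope and extend both to the larger one by gluing ribbons along the boundary, one at a time.
Link the extensions by flips which use no triangle twice, and erase the added lines throughout.
Each flip either disappears or remains a flip of the same triangle, so the given tilings are also linked without using a triangle twice.
\end{proof}

The list of Theorem~\ref{th:main} is stable under erasing lines.
To prove equality for the zonotopes of this list, it is thus enough to exclude {\em minimal} blocked pairs.
From now on, geometric statements about a pair $(T,T')$ refer to $T$, unless $T'$ is mentioned.

\subsection{Three bundles}

\begin{lemma}\label{lem:parallel}
A crossing which jumps a line $s$ also jumps each parallel line which separates it from $s$.
In a blocked pair, each inverted triangle is cut by a line parallel to none of its sides.
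\end{lemma}

\begin{proof}
Let $p\cap q$ jump $s$, and let $s'$ be such a parallel.
Along $p$, suitably oriented, the order in $T$ is $q,s',s$.
In $T'$, $s$ comes before $q$, and $s'$ still comes before $s$.
Hence $p\cap q$ jumps $s'$.

Suppose that the second claim fails, and take an inclusion-minimal triangle for which it does.
This triangle is not a face, so it is cut by a line parallel to one of its sides.
The corner cut off is a smaller inverted triangle, with the same directions and no new cutting line.
This is a contradiction.
\end{proof}

In particular, a blocked pair has at least four bundles.

\subsection{Four bundles}

\begin{definition}
A {\em ladder} is an inverted triangle with a distinguished side, its {\em base}, which no line crosses.
The opposite corner is its {\em apex}, and the two lines through the apex are its {\em rails}.
The lines which cut a ladder cross both rails and are called {\em rungs}.
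A ladder is {\em full} if its apex jumps all its rungs.
\end{definition}

\begin{lemma}\label{lem:start}
A minimal blocked pair has a ladder, with base on a line $b$, and a rung $a$ not parallel to $b$, such that $a$ is next to $b$ on both rails and the apex jumps all the rungs in the bundles of $a$ and $b$.
\end{lemma}

\begin{proof}
Erase a line $\ell$ which cuts some inverted triangle.
The two tilings remain distinct, so by minimality an inverted face appears.
In $T$, this is a triangle $(a,b,r)$ cut by $\ell$ alone, say through its sides on $a$ and $b$.

The corner $(a,b,\ell)$ is a face of $T$, hence is not inverted.
Along $a$, the order $b,\ell,r$ of $T$ therefore becomes $r,b,\ell$ in $T'$.
Thus $\ell$ and $r$ are not parallel, and $w=\ell\cap r$ jumps $a$.
In the same way, $w$ jumps $b$.
Exchanging $a$ and $b$ if necessary, $a$ crosses $r$ between $w$ and $b$.
Then $(\ell,r,b)$ is a ladder with apex $w$, and $a$ is next to $b$ on both rails.
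Lemma~\ref{lem:parallel} gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:three}
In a blocked pair, a crossing of two rungs inside a full ladder jumps at least one rail.
Moreover, each full ladder has three rungs from different bundles, each of which crosses another rung inside the ladder.
\end{lemma}

\begin{proof}
Orient the rungs from the rail $\ell$ to the rail $r$.
In $T'$, each rung meets $r$ before $\ell$.
A crossing inside the ladder which jumped neither rail would come, in $T'$, after $\ell$ and before $r$.
This is impossible.

Some rungs $p$ and $q$ cross inside the ladder, since otherwise the cell of the ladder at the apex would be an inverted face.
Say that $p\cap q$ jumps $\ell$.
The inverted triangle $(\ell,p,q)$ lies in the ladder, so Lemma~\ref{lem:parallel} shows that it is cut by a rung parallel to neither $p$ nor $q$.
This third rung crosses $p$ or $q$ inside the ladder.
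\end{proof}

With four bundles, only two are available for the rungs of a ladder.
The ladder of Lemma~\ref{lem:start} is then full, which contradicts Lemma~\ref{lem:three}.
This proves Theorem~\ref{th:main} for $n\leq 4$.

\subsection{Five bundles}

Let now $n=5$, and consider a ladder whose base and rungs together use three bundles.
A line which crosses both sides at the apex $w$ cannot have its direction within the angle of the ladder at $w$.
Hence no bundle has its direction strictly within this angle.
We take the downward vertical there, and draw both $T$ and $T'$ as wiring diagrams.\\

The apex is then the top of the ladder, the left rail $\ell$ has the largest slope and the right rail $r$ has the smallest.
We call {\em transversals} the lines of the three other bundles, and we say that they are {\em falling}, {\em level} or {\em rising}, by increasing slope.
A left-right reflection exchanges the rails, and also exchanges falling and rising lines.\\

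Lines are followed from left to right.
A crossing of two transversals is {\em on the left} if it comes before both $\ell$ and $r$, that is, if it lies above $\ell$ and below $r$.
It is {\em on the right} if it comes after both.
The order of the slopes gives the following rules, in $T$ as well as in $T'$.
\begin{itemize}
\item[(R1)] A transversal meets $\ell$ before $r$ if and only if it passes below $w$.
\item[(R2)] Two non-parallel transversals cross after a given rail if and only if the one with the smaller slope meets this rail higher than the other does.
\item[(R3)] Let $p$ and $q$ be non-parallel transversals passing respectively above and below $w$.
Then $p\cap q$ is on the left if $p$ has the larger slope, and on the right otherwise.
\end{itemize}

We first find one full ladder, and then show that each one yields another.

\begin{lemma}\label{lem:full}
A minimal blocked pair with five bundles has a full ladder.
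\end{lemma}

\begin{proof}
Take the ladder $E$ and the lines $a,b$ of Lemma~\ref{lem:start}, and assume that $E$ is not full.
Its apex $w$ fails to jump some rung of a third bundle, so we can draw $E$ as above.
Let $e$ be the lowest rung of this third bundle.
By Lemma~\ref{lem:parallel}, $w$ does not jump $e$.
The lines which meet $r$ lower than $e$, down to $b$ included, are in the bundles of $a$ and $b$, and $w$ jumps them.
In $T'$ they pass above $w$ while $e$ passes below, so (R3) locates their crossings with $e$.

\smallskip
\noindent{\em Case 1: $e$ is level.}
Write $\{a,b\}=\{u,d\}$, with $u$ rising and $d$ falling.
Along $e$, the order is $d,\ell,r,u$ in $T$ and $u,\ell,r,d$ in $T'$.
Let $p$ be the next line below $e$ on $r$, and let $z=e\cap p$.

If $p$ is rising, then $z$ comes after $r$ in $T$, but before $\ell$, $r$ and $d$ in $T'$.
So $(r,e,p)$ is a ladder with base on $r$.
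Each of its rungs is parallel to one of $\ell,r,d$ and meets $e$ later than that line, hence is jumped by $z$.

If $p$ is falling, then $z$ comes before $r$ in $T$, but after $u$, $\ell$ and $r$ in $T'$.
Again $(r,e,p)$ is a ladder with base on $r$.
Each of its rungs is in the bundle of one of $u,\ell,r$ and meets $e$ no later than that line (only rungs of $E$ cross $e$ between $\ell$ and $r$).
It is thus jumped by $z$.

\smallskip
\noindent{\em Case 2: $e$ is not level.}
Up to a reflection, $e$ is falling.
Going down $r$ from $e$, we meet level lines $h_1,\ldots,h_k$, where $k\geq 0$, and then a rising line $u$, since one of $a,b$ is rising.
Suppose that two consecutive lines $p,q$ of the list $e,h_1,\ldots,h_k,u$ cross on the left in $T'$.
By (R2) they cross on the right in $T$, so $(r,p,q)$ is a ladder with base on $r$.
Its apex jumps each rung parallel to $\ell$ or $r$, because such a rung meets $p$ later than that line.
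Only one bundle of rungs then remains to be examined.

If $k=0$, this applies to $(r,e,u)$.
By (R2), a level rung would meet $r$ between $e$ and $u$.
There is thus none, and this ladder is full.

If $k\geq 1$, it applies to $(r,e,h_1)$.
Assume that this ladder is not full.
It then has a rising rung which meets $h_1$ before $e$ does, in both tilings.
By (R2) this rung is $u$ or a lower parallel, so $u$ too meets $h_1$ before $e$ does, in both tilings.
Consequently $u$ meets $h_k,\ldots,h_1,e$ in this order, in both tilings.
In $T'$, $u\cap e$ is on the left, hence so is $u\cap h_k$, and the above remark applies to $(r,h_k,u)$.
By (R2), a falling rung of this ladder would be $e$ or a higher parallel.
But these lines meet $u$ only after the apex $u\cap h_k$.
So $(r,h_k,u)$ is full.
\end{proof}

\begin{lemma}\label{lem:step}
Let $E$ be a full ladder in a blocked pair with five bundles.
Up to a reflection, $E$ has rungs $f,g,h$ from three different bundles, with $h$ level, such that (Fig.~\ref{fig:step}):
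\begin{enumerate}
\item $f$ meets $\ell,g,h,r$ in this order, and $w'=g\cap h$ is on the left;
\item $E'=(\ell,g,h)$ is a full ladder with apex $w'$;
\item each rung of $E'$ is parallel to one of $\ell,r,f$, is distinct from it, and separates it from $w'$.
\end{enumerate}
\end{lemma}

\begin{figure}[hbtp]
\centering
\begin{tikzpicture}[scale=0.7]
\begin{scope}
\fill[gray!30] (-3.5,3)--(-1.5,3)--(-1.214,3.571)--cycle;
\draw[thick] (-3,0) node[below]{$\ell$}--(0.2,6.4);
\draw[thick] (3,0) node[below]{$r$}--(-0.2,6.4);
\draw[dashed] (-2.75,0.5)--(2.75,0.5);
\draw (-4,3)--(2.6,3) node[right]{$h$};
\draw (-1.8,4.56)--(2.6,1.92) node[right]{$f$};
\draw (-4,2.875)--(2,4.375) node[right]{$g$};
\fill (0,6) circle (2pt) node[right]{$w$};
\fill (-3.5,3) circle (2pt) node[above]{$w'$};
\fill (-0.465,3.759) circle (2pt) node[above]{$x$};
\fill (0.8,3) circle (2pt) node[below]{$y$};
\end{scope}
\begin{scope}[xshift=9cm]
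\fill[gray!30] (-3.5,3)--(-1.5,3)--(-1.722,2.556)--cycle;
\draw[thick] (-3,0) node[below]{$\ell$}--(0.2,6.4);
\draw[thick] (3,0) node[below]{$r$}--(-0.2,6.4);
\draw[dashed] (-2.75,0.5)--(2.75,0.5);
\draw (-4,3)--(2.6,3) node[right]{$h$};
\draw (-3.1,0.78)--(2.1,3.9) node[right]{$f$};
\draw (-4,3.125)--(2.9,1.4) node[right]{$g$};
\fill (0,6) circle (2pt) node[right]{$w$};
\fill (-3.5,3) circle (2pt) node[above]{$w'$};
\fill (-0.606,2.276) circle (2pt) node[below]{$x$};
\fill (0.6,3) circle (2pt) node[above]{$y$};
\end{scope}
\end{tikzpicture}
\caption{The new ladder $E'$ (shaded), for $f$ falling (left) or rising (right).
The base of $E$ (dashed) may be in any of the three transversal bundles.
Other rungs are omitted.}
\label{fig:step}
\end{figure}

\begin{proof}
By Lemma~\ref{lem:three}, $E$ can be drawn as above, and some crossing inside $E$ lies on a level rung and jumps a rail, say $\ell$.
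Let $y=h\cap f$ be a leftmost crossing inside $E$ which lies on a level rung $h$ and jumps $\ell$.
Consider the inverted triangle $K=(\ell,h,f)$.

We claim that no line crosses the side of $K$ on $h$.
If $s$ did, then $s\cap h$ would not jump $\ell$, by the choice of $y$.
The order $\ell,s,f$ along $h$ would become $f,\ell,s$ in $T'$, so $(h,f,s)$ would be inverted.
One of $f,s$ would then be rising and the other falling.
As both cross $h$ inside $E$, they would meet the two rails in opposite orders, hence cross each other inside $E$.
The triangle $(h,f,s)$ would thus lie in $E$ and be cut only by rungs, each parallel to one of its sides.
This contradicts Lemma~\ref{lem:parallel}.

The lines which cut $K$ are therefore rungs crossing its sides on $\ell$ and $f$.
None is level: it would precede $h$ along $f$ in $T'$ too, so its crossing with $f$ would jump $\ell$, against the choice of $y$.
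Hence they all belong to the third transversal bundle.
There is at least one, since $K$ is not a face.
Let $g$ be the last one along $f$, and let $x=f\cap g$.
Then $g$ and $h$ are consecutive on $\ell$.
The corner $(\ell,f,g)$ of $K$ is cut only by parallels to $g$, so it is not inverted, by Lemma~\ref{lem:parallel}.
In other words, $x$ does not jump $\ell$.

The lines $f$ and $g$ meet $\ell$ on the same side of $h$, and the slope of $h$ lies between their slopes.
Since $f$ meets $h$ after $\ell$, (R2) shows that $g$ meets $h$ before $\ell$.
This proves the first item.

In $T'$, the order along $f$ is $y,\ell,x$, so $(f,g,h)$ is inverted.
Since $g$ meets $r$ before $\ell$ in $T'$, the order along $g$ is
$$
h,\ \ell,\ f,\ r\quad\textrm{in }T,
\qquad\qquad
r,\ \ell,\ f,\ h\quad\textrm{in }T'.
$$
Thus $w'$ jumps $\ell$, $f$ and $r$, and $E'$ is a ladder with base on $\ell$.
A rung of $E'$ is in the bundle of $\ell$, $f$ or $r$, and it crosses $g$ strictly between $w'$ and $\ell$.
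This gives the third item, and $E'$ is full by Lemma~\ref{lem:parallel}.
\end{proof}

\begin{lemma}\label{lem:count}
In a minimal blocked pair with five bundles, each bundle has at least two lines, and some bundle has at least three.
\end{lemma}

\begin{proof}
Lemmas~\ref{lem:full} and~\ref{lem:step} yield an infinite sequence of full ladders $E_0,E_1,\ldots$
Denote by $(\ell_i,r_i,f_i,h_i,g_i)$ the lines used to go from $E_i$ to $E_{i+1}$.
By Lemma~\ref{lem:three} and the third item of Lemma~\ref{lem:step}, each of $\ell_i,r_i,f_i$ has a parallel, other than itself, among the rungs of $E_{i+1}$.
Since $\{\ell_1,r_1\}=\{g_0,h_0\}$, the lines $\ell_0,r_0,f_0,\ell_1,r_1$ represent all five bundles.
This proves the first claim.

Assume now that each bundle consists of two lines, called {\em partners}.
Give each line the normal direction which points to the side not containing its partner.
Number the ten lines by $\mathbb{Z}/10\mathbb{Z}$ following the cyclic order of these normals, so that the partner of $k$ is $k+5$.

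Fix $i\geq 1$, draw $E_i$ as in Lemma~\ref{lem:step}, and drop the index.
By the third item for the previous step, each rung of $E_i$ separates the apex from its partner.
Thus $f,g,h$ are the only rungs, and their partners lie below them.
By the third item for the current step, the partners of $\ell,r,f$ lie on the side of $w'$.
Hence the partner of $\ell$ is above $\ell$, that of $r$ is below $r$, and $w'$ is below $f$.
The last fact says that $h$ is below $f$ before their crossing, so $f$ is falling and $g$ is rising.
The normal thus points downward for $\ell$, which has the largest slope, and upward for $r,f,h,g$, listed by increasing slope.
These five normals are consecutive, that is,
$$
(\ell,r,f,h,g)=(k,\ k+\varepsilon,\ k+2\varepsilon,\ k+3\varepsilon,\ k+4\varepsilon)
$$
for some $k$ and some $\varepsilon=\pm1$ (the drawing may have been reflected).

Orient the numbering so that $\varepsilon=1$ for $i=1$.
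If one step uses $(k,\ldots,k+4)$, then the next ladder has rails $k+3,k+4$ and rungs $k+5,k+6,k+7$, so the next step uses $(k+3,\ldots,k+7)$.
As $3$ generates $\mathbb{Z}/10\mathbb{Z}$, every value of $k$ occurs.

Finally, look at the line $3$.
For $k=0$ it plays the role of $h$, whose only crossing inside the ladder is with $f$, so it meets $0,2,1$ consecutively.
For $k=1$ it plays the role of $f$, so it meets $1,5,4,2$ in this order.
Its crossings with $1$ and $2$ are thus both consecutive and not consecutive, a contradiction.
\end{proof}

All the equality cases of Theorem~\ref{th:main} are now proven.
With a third line in the bundle of $f$, the right-hand picture of Fig.~\ref{fig:step} is no longer excluded, and the chain of ladders can close up.
This leads to the following example.\footnote{Like the pair pictured in \cite{BFRR}, it has Hamming-distance $32$ and ten faces in each tiling. It may well be the same pair.}

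\begin{lemma}\label{lem:five}
The zonotope $(3,2,2,2,2)$ has a blocked pair.
\end{lemma}

\begin{proof}
The first bundle consists of the horizontal lines at heights $1$, $2$ and $3$.
The other bundles are $\{1,2\}$, $\{3,4\}$, $\{5,6\}$ and $\{7,8\}$.
Table~\ref{tab:five} gives the left-to-right order of these eight lines at heights $0$ to $4$.
They are straight between consecutive heights and do not cross elsewhere.
The table also lists the pairs which cross in each strip.
Each pair from different bundles occurs once, no other pair occurs, and no three lines cross pairwise within one strip.
We thus have two distinct tilings, in which every face has a horizontal side.

\begin{table}[hbtp]
\centering
\footnotesize
\begin{tabular}{c|cl|cl}
height & $T$ & crossings & $T'$ & crossings\\
\hline
4 & 78563412 & & 78563412 & \\
 & & 14 18 38 58 68 & & 13 14 16 18 58\\
3 & 75631842 & & 75186342 & \\
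 & & 16 24 26 28 35 36 37 & & 17 26 36 37 38 46 57\\
2 & 37512684 & & 51378426 & \\
 & & 13 15 17 25 45 46 48 & & 15 28 35 45 47 48 68\\
1 & 13724568 & & 13457268 & \\
 & & 23 27 47 57 67 & & 23 24 25 27 67\\
0 & 12345678 & & 12345678 &
\end{tabular}
\caption{A blocked pair of $(3,2,2,2,2)$.}
\label{tab:five}
\end{table}

An inverted face of $T$ would therefore use two lines which are adjacent in $T$ at height $1$, $2$ or $3$, and which come in the opposite order in $T'$ at this height.
There are four such pairs: $24$ at height $1$, $75$ and $68$ at height $2$, and $31$ at height $3$.
In each case the two lines cross, in $T$, only beyond another horizontal line.
That line cuts the triangle, which is thus not a face.
\end{proof}

A cyclic shift of the directions puts the bundle of size $3$ in any desired position.
By Lemma~\ref{lem:blocked}, the two distances thus differ whenever all five $a_i$ are at least $2$ and one of them is at least $3$.
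This completes the case $n=5$.

\subsection{Six bundles or more}

By Lemma~\ref{lem:blocked}, one last example completes the proof of Theorem~\ref{th:main}.
Such examples go back to \cite{FW1}.

\begin{lemma}\label{lem:six}
The zonotope $(1,1,1,1,1,1)$ has a blocked pair.
\end{lemma}

\begin{proof}
Take the three sides and the three medians of an equilateral triangle, extended to straight lines.
They have six different directions, six bounded cells, all triangular, and four triple points: the center and the corners.
Near a triple point, pushing one line slightly aside creates a small face and gives an extra side to three alternate cells among the six around it.
The direction of the push selects which three.

Do this at the center in either way.
Of the two bounded cells at a given corner, exactly one has gained a side; perturb this corner so that the other one gains a side.
We obtain a tiling $T$ whose only faces are the four small ones.

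Now turn the unperturbed figure by $180^\circ$.
Perturb each of its triple points by a translate of the local picture used in $T$ for the same three directions, and call the result $T'$.
The four small faces keep their signs, whereas the large equilateral triangle is inverted.\footnote{So are all $16$ triangles other than the small faces. In \cite{BFRR}, the Hamming-distance of the counterexamples for this zonotope is given as $10$; the theorem does not depend on this value.}
Hence $(T,T')$ is blocked.
\end{proof}

\end{document}
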